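\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Positive Product Formulas from Coulomb Gas Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For $k>0$, the function $j_k(x)={}_0F_1(k+\frac12;x^2/4)$ satisfies Gegenbauer's product formula
\begin{equation}\label{geg}
j_k(x)j_k(y)=\frac1{B(\frac12,k)}\int_0^\pi j_k\big(\sqrt{x^2+y^2-2xy\cos\phi}\,\big)\sin^{2k-1}\phi\,d\phi .
\end{equation}
Dunkl theory attaches a Bessel function $J(x,\nu)$, with $J(0,\nu)=1$, to every root system in $\R^N$ and every multiplicity $k>0$. R\"osler \cite{R2} conjectured that for all $x,y\in\R^N$ there is a compactly supported probability measure $\mu_{x,y}$ such that
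\begin{equation}\label{prodJ}
J(x,\nu)J(y,\nu)=\int J(z,\nu)\,d\mu_{x,y}(z)\qquad(\nu\in\C^N).
\end{equation}
In type $A$ this says that one can add two independent random matrices with given spectra for every Dyson index $\beta=2k$. The multiplicative version of the conjecture is
\begin{equation}\label{prodF}
F_\nu(x)F_\nu(y)=\int F_\nu(z)\,d\mu'_{x,y}(z)\qquad(\nu\in\C^N),
\end{equation}
where $F_\nu$ is the Heckman--Opdam hypergeometric function. Both are continuous counterparts of Stanley's positivity conjecture for Jack polynomials \cite{S}; see Gorin and Marcus \cite{GM}.

The formulas hold when $k$ comes from a symmetric space, for example for $k=\frac12,1,2$ in type $A$. R\"osler proved a product formula for radial functions \cite{R2}, and she proved (\ref{prodJ}) for three series of multiplicities in type $B$ that come from real, complex and quaternionic matrices \cite{R3}. In type $A$ with arbitrary $k$, the case where $N-1$ coordinates of $y$ coincide is given by the Dixon--Anderson density \cite{Di,An,FR}. The aim of this paper is to go beyond this case, for all $k>0$ and in every rank.

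We write $P_\lambda$ for the monic Jack polynomial in $N$ variables with parameter $1/k$ \cite{M}, and $\mathbf 1=(1,\dots,1)$. In type $A_{N-1}$ we regard $J$ and $F_\nu$ as functions on $\R^N$, so that
\begin{equation}\label{jack}
F_{\lambda+\rho}(x)=P_\lambda(e^{x_1},\dots,e^{x_N})/P_\lambda(\mathbf 1),\qquad \rho_i=\tfrac k2(N+1-2i).
\end{equation}

\begin{theorem}\label{thmA}
Let $N\ge2$ and $k>0$, and consider the root system $A_{N-1}$. Let $x\in\R^N$ be arbitrary. Let $y_1\ge\dots\ge y_N$ satisfy
\[
y_2=y_3=\dots=y_{N-1}.
\]
Then {\rm(\ref{prodJ})} and {\rm(\ref{prodF})} hold with compactly supported probability measures.
\end{theorem}

\begin{theorem}\label{thmD}
Let $N\ge3$ and $k>0$, and consider the root system $D_N$. Let $x\in\R^N$ be arbitrary and let $y=(y_1,0,\dots,0)$. Then {\rm(\ref{prodJ})} holds with a compactly supported probability measure.
\end{theorem}

In the language of random matrices, Theorem \ref{thmA} treats every perturbation of rank two with one positive and one negative eigenvalue, for all $\beta>0$. For $N=3$ there is no condition on $y$, so the conjecture holds in full for $A_2$. We do not prove the conjecture for general $y$ in higher rank. In particular, for $N\ge4$, Theorem \ref{thmA} does not cover perturbations of rank two whose eigenvalues have the same sign.

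We first average the desired formula over the size of $y$ with a Gaussian weight. The averaged formula has an explicit kernel, and it suffices to show that this kernel is the Laplace transform of a positive measure. To do so we follow Anderson's method \cite{An}: we write the kernel as a double integral over two polynomials and reverse the order of integration. The inner integral becomes a Coulomb gas integral, which diverges for $k\le\frac12$. Its analytic continuation is a partition function of multiple $\mathrm{SLE}_\kappa$ with $\kappa=8/(3-2k)$. These partition functions are positive for $\frac83<\kappa<8$ by a theorem of Feng, Liu, Peltola and Wu \cite{FLPW}, and $\kappa=\frac83$ corresponds exactly to $k=0$.

In Section \ref{sec2} we prove the averaged product formulas. In Section \ref{sec3} we study the double integral. In Section \ref{sec4} we prove the two theorems and discuss the cases of small rank.

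\section{Averaged Product Formulas}\label{sec2}

Put $n=N-1$. For $a_1>\dots>a_N>0$ let $\chi_a(\zeta)=\prod_i(\zeta-a_i)$. For $\omega_1,\dots,\omega_N>0$ with $\sum\omega_i=1$ let
\[
\psi(\zeta)=\chi_a(\zeta)\sum_{i=1}^N\frac{\omega_i}{\zeta-a_i}=\prod_{j=1}^n(\zeta-\xi_j),\qquad a_{j+1}<\xi_j<a_j .
\]
For a function $g(a,\omega)$, we denote by $\Lambda g(a)$ its average over $\omega$ for the Dirichlet distribution, whose density is proportional to $\prod\omega_i^{k-1}$. By \cite{Di,An}, the corresponding density of $\xi$ is
\begin{equation}\label{DA}
C(a,k)\,\Delta(\xi)\prod_j|\chi_a(\xi_j)|^{k-1},\qquad \Delta(\xi)=\prod_{i<j}|\xi_i-\xi_j|,
\end{equation}
with $C(a,k)>0$. Define the positive numbers
\begin{equation}\label{rws}
r_j=-\frac{\chi_a(\xi_j)}{\xi_j^2\psi'(\xi_j)},\qquad w_j=\xi_jr_j,\qquad s=\frac{a_1\cdots a_N}{\xi_1\cdots\xi_n}.
\end{equation}
Interpolation at $0,\xi_1,\dots,\xi_n$ gives
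\begin{equation}\label{border}
\chi_a(\zeta)=\psi(\zeta)\Big(\zeta-s-\sum_j\frac{r_j\xi_j\,\zeta}{\zeta-\xi_j}\Big).
\end{equation}
Conversely, if $\xi_1>\dots>\xi_n>0$ and $r_j,s>0$, the right side has $N$ positive roots, which interlace with $\xi$. Thus $(a,\omega)$, $(\xi,r,s)$ and $(\xi,w,s)$ are three coordinate systems on one manifold. Comparing coefficients, we get
\begin{equation}\label{moments}
E:=\sum_i\omega_ia_i=s+\sum_jw_j,\qquad \sum_i\omega_ia_i^2-E^2=\sum_jr_j\xi_j^2 .
\end{equation}

Let $k_0$ be a second parameter. In the coordinates $(a,\omega)$, with $\partial_i=\partial/\partial a_i$, define
\begin{align*}
\Omega_{ij}&=\omega_i\omega_j(\partial_{\omega_i}-\partial_{\omega_j})^2+k(\omega_j-\omega_i)(\partial_{\omega_i}-\partial_{\omega_j}),\\
L_A&=\sum_i(a_i\partial_i)^2+k\sum_{i<j}\frac{a_i+a_j}{a_i-a_j}(a_i\partial_i-a_j\partial_j),
&\widetilde L_A&=L_A+\sum_{i<j}\frac{2a_ia_j}{(a_i-a_j)^2}\Omega_{ij},\\
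L_D&=\sum_i(a_i\partial_i^2+k_0\partial_i)+2k\sum_{i<j}\frac{a_i\partial_i-a_j\partial_j}{a_i-a_j},
&\widetilde L_D&=L_D+\sum_{i<j}\frac{a_i+a_j}{(a_i-a_j)^2}\Omega_{ij}.
\end{align*}
If $g$ is polynomial in $\omega$, integration by parts gives $\Lambda\Omega_{ij}g=0$. Hence on such functions
\begin{equation}\label{inter}
\Lambda\widetilde L_A=L_A\Lambda,\qquad\Lambda\widetilde L_D=L_D\Lambda .
\end{equation}
In the other two coordinate systems, define
\begin{gather*}
S=s\partial_s+\sum_jr_j\partial_{r_j},\qquad B_A=\sum_j(r_j\partial_{r_j}^2+k\partial_{r_j}),\\
B_D=\sum_j(w_j\partial_{w_j}^2+k\partial_{w_j})+s\partial_s^2+k_0\partial_s .
\end{gather*}

\begin{lemma}\label{comm}
For all $k$ and $k_0$ we have
\[
[\widetilde L_A,S]=[\widetilde L_A,B_A]=0,\qquad [\widetilde L_D,[\widetilde L_D,E]]=2B_D,\qquad[\widetilde L_D,B_D]=0 .
\]
\end{lemma}

\begin{proof}
All the operators are affine functions of $(k,k_0)$, so each identity has degree at most two in $(k,k_0)$. It is therefore enough to check it for $k=\frac12,1,2$ and, for each of these, infinitely many $k_0$. Let $\F=\R,\C,\mathbb H$ have real dimension $2k$.

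Let $M$ be a positive definite $N\times N$ matrix over $\F$. Let $a$ be its spectrum, and let $\omega_i$ be the squared modulus of the last entry of its $i$-th unit eigenvector. Write
\begin{equation}\label{M}
M=\begin{pmatrix}I&0\\v^*&1\end{pmatrix}\begin{pmatrix}\Xi&0\\0&s\end{pmatrix}\begin{pmatrix}I&v\\0&1\end{pmatrix}.
\end{equation}
Then $\xi$ is the spectrum of $\Xi$, and $r_j=|v_j|^2$ in an eigenbasis of $\Xi$. By the polar coordinate formula, $\widetilde L_A$ is the Laplacian of the $GL_N(\F)$-invariant metric $\re\operatorname{tr}(M^{-1}dM)^2$, restricted to functions of $(a,\omega)$. Here $4\Omega_{ij}$ is the sum of the squares of the $2k$ infinitesimal rotations that mix the $i$-th and $j$-th eigenvectors. The operator $S$ generates the isometries $M\mapsto gMg^*$ with $g=\operatorname{diag}(1,\dots,1,\tau)$. The operator $4B_A$ is the Euclidean Laplacian in $v$, and translations of $v$ are also isometries. This proves the first two identities.

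Now write $M=XX^*$ with $X\in\F^{N\times p}$, where $p\ge N$, and put $k_0=(p-n)k$. On functions of $(a,\omega)$, the operator $4\widetilde L_D$ is the Euclidean Laplacian in $X$. The function $E$ is the squared length of the last row of $X$. The components of this row along the right singular vectors of the first $n$ rows have squared lengths $w_j$. The remaining component has real dimension $2k_0$ and squared length $s$. So $4B_D$ is the Laplacian in the last row, and the last two identities follow.
\end{proof}

\begin{lemma}\label{diag}
For $k>0$ and $i,j\ge0$, the function $\Lambda S^iB_A^jP_\lambda$ is a constant multiple of $P_\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the algebra generated by the coefficients of $\chi_a$ and $\psi$. Let $\mathcal R_\lambda$ consist of those $g\in\mathcal R$ that are homogeneous of degree $|\lambda|$ and are bounded by a constant times $a_1^{\lambda_1}\cdots a_N^{\lambda_N}$. This space does not depend on $k$.

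Let $\F=\R$ or $\C$. By classical invariant theory, $\mathcal R$ is the algebra of polynomials in $M$ that are invariant under the unitary group $U(n,\F)$ of the upper left block. The space of all homogeneous polynomials in $M$ of degree $|\lambda|$ that satisfy the above bound is stable under $GL_N(\F)$, because for fixed $g$ the eigenvalues of $gMg^*$ are comparable to those of $M$. So $S$ and $B_A$ preserve $\mathcal R_\lambda$ for $k=\frac12$ and $k=1$. As they are affine in $k$, they preserve it for all $k$.

It follows that $f=\Lambda S^iB_A^jP_\lambda$ is a homogeneous symmetric polynomial that satisfies the same bound. It is therefore a combination of the monomial symmetric functions $m_\mu$ with $\mu\le\lambda$ in dominance order. By (\ref{inter}) and Lemma \ref{comm}, $f$ is an eigenfunction of $L_A$ with the same eigenvalue as $P_\lambda$. The eigenvalues of the $P_\mu$ with $\mu<\lambda$ are strictly smaller, which proves the lemma.
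\end{proof}

For $t>0$ we use the noncentral gamma density
\[
q_t(r,r')=\frac{t^k\,r'^{\,k-1}}{\Gamma(k)}\,e^{-t(r+r')}\,{}_0F_1(k;t^2rr'),\qquad r'>0 .
\]
On polynomials, $g\mapsto\int_0^\infty q_t(r,r')g(r')\,dr'$ is the operator $\exp\big(t^{-1}(r\partial_r^2+k\partial_r)\big)$.

We begin with type $A$. Fix $a$ and $\tau>0$. Choose $\xi$ with density (\ref{DA}), and then choose independent $r'_j$ with densities $q_t(\tau^2r_j,r_j')$. Let $c\in\R_{>0}^N$ be the roots of the right side of (\ref{border}) with $(r,s)$ replaced by $(r',\tau^2s)$. For a symmetric polynomial $f$, put $K^A_tf(a)=\E f(c)$.

Let $T^A_{a,b}$ be the linear functional on symmetric polynomials given by
\[
T^A_{a,b}(P_\lambda)=P_\lambda(a)P_\lambda(b)/P_\lambda(\mathbf 1).
\]
For $R\ge0$, define $b(R)=(b_1,1,\dots,1,b_N)$, with $b_1\ge1\ge b_N>0$, by
\begin{equation}\label{bR}
b_1b_N=\tau^2,\qquad (b_1-1)(1-b_N)=R .
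\end{equation}

\begin{prop}\label{avgA}
For $k,t>0$ and every symmetric polynomial $f$,
\[
K^A_tf(a)=\frac{t^{nk}}{\Gamma(nk)}\int_0^\infty e^{-tR}R^{nk-1}\,T^A_{a,b(R)}(f)\,dR .
\]
\end{prop}

\begin{proof}
By (\ref{border}), $f$ is a polynomial in $(\xi,r,s)$, and $K_t^Af=\Lambda\,\tau^{2S}e^{B_A/t}f$. On polynomials of bounded degree, $\tau^{2S}$ is a polynomial in $S$ and $e^{B_A/t}$ is a polynomial in $B_A$. By Lemma \ref{diag}, $K^A_tP_\lambda$ is a multiple of $P_\lambda$.

To find the constant, let $a\to\mathbf 1$. Then $\xi_j\to1$ and $s\to1$, and $r_j\to0$ by (\ref{moments}), uniformly in $\omega$. In the limit, $R=\sum r_j'$ has the gamma distribution with shape $nk$ and rate $t$, and
\[
\chi_c(\zeta)=(\zeta-1)^{n-1}\big((\zeta-1)(\zeta-\tau^2)-R\zeta\big).
\]
Thus $c=b(R)$, and the constant is $\E P_\lambda(b(R))/P_\lambda(\mathbf 1)$.
\end{proof}

We turn to type $D_N$, with Weyl group $W$. Let $x_1>\dots>x_N>0$, and put $a_i=x_i^2$ and $\sigma=\sqrt s$. The $W$-invariant polynomials are generated by the coefficients of $\chi_a$ and by $x_1\cdots x_N=\sigma\sqrt{\xi_1\cdots\xi_n}$. Choose $\xi$ with density (\ref{DA}). Then choose independently $w_j'$ with densities $q_t(w_j,w_j')$, and $\sigma'\in\R$ with density $\sqrt{t/\pi}\,e^{-t(\sigma'-\sigma)^2}$. Define $z\in\R^N$, up to $W$, by
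\begin{equation}\label{zdef}
\prod_i(\zeta-z_i^2)=\psi(\zeta)\Big(\zeta-\sigma'^2-\sum_j\frac{w'_j\,\zeta}{\zeta-\xi_j}\Big),\qquad z_1\cdots z_N=\sigma'\sqrt{\xi_1\cdots\xi_n}.
\end{equation}
For an invariant polynomial $f$, put $K^D_tf(x)=\E f(z)$.

Let $\mathcal D=(\mathcal D_1,\dots,\mathcal D_N)$ be the Dunkl operators \cite{DX}. Using the Taylor series of $J(y,\cdot)$, define
\[
T^D_{x,y}(f)=\big(J(y,\mathcal D)f\big)(x).
\]
This is a polynomial in $x$ and $y$, and $T^D_{0,y}(f)=f(y)$. Put $y(R)=(\sqrt R,0,\dots,0)$.

\begin{prop}\label{avgD}
For $k,t>0$ and every $W$-invariant polynomial $f$,
\[
K^D_tf(x)=\frac{t^{nk+1/2}}{\Gamma(nk+\frac12)}\int_0^\infty e^{-tR}R^{nk-1/2}\,T^D_{x,y(R)}(f)\,dR .
\]
\end{prop}

\begin{proof}
Take $k_0=\frac12$. Then $s\partial_s^2+k_0\partial_s=\frac14\partial_\sigma^2$, so that $K_t^Df=\Lambda e^{B_D/t}f$. Also $L_D=\frac14\sum\mathcal D_i^2$ on invariant polynomials. Lemma \ref{comm} and the Leibniz rule give $(\ad\widetilde L_D)^{2m}E^m=(2m)!\,B_D^m$. The function $g_m=\Lambda E^m$ is a homogeneous invariant polynomial in $x$ of degree $2m$. By (\ref{inter}),
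\[
\Lambda B_D^mf=\frac1{(2m)!}\big((\ad L_D)^{2m}g_m\big)f=g_m(\mathcal D/2)f .
\]
In the last step we used Heckman's formula \cite{H}: if $g$ is homogeneous of degree $d$, then $(\ad\frac12\sum\mathcal D_i^2)^d\,g=d!\,g(\mathcal D)$. Thus $K_t^D=g(\mathcal D)$ for an invariant formal power series $g$.

Let $x\to0$. Then (\ref{zdef}) gives $z=y(R)$, where $R=\sigma'^2+\sum w_j'$ has the gamma distribution with shape $nk+\frac12$ and rate $t$. Hence
\[
(g(\mathcal D)f)(0)=\E f(y(R))=\E\big(J(y(R),\mathcal D)f\big)(0).
\]
The pairing $(g,f)\mapsto(g(\mathcal D)f)(0)$ is nondegenerate on the invariants of each degree \cite{DX}. So $g=\E J(y(R),\cdot)$ as formal series.
\end{proof}

\section{A Double Integral}\label{sec3}

Let
\begin{equation}\label{G}
G(\zeta)=\ell\prod_{j=1}^n\big((\zeta-m_j)^2-\delta_j\big),\qquad\ell>0,\quad\delta_j>0,
\end{equation}
and suppose that the intervals $Y_j=[m_j-\sqrt{\delta_j},\,m_j+\sqrt{\delta_j}]$ are disjoint. For $\re k>\frac12$ define the Coulomb gas integral
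\begin{equation}\label{Z}
Z_k(G)=\frac1{B(\frac12,k-\frac12)^n}\int_{Y_1\times\dots\times Y_n}\Delta(\xi)^{3-2k}\prod_j\big(-G(\xi_j)\big)^{k-3/2}\,d\xi .
\end{equation}

We need the following theorem of Feng, Liu, Peltola and Wu \cite{FLPW}; see also the earlier work of Flores and Kleban \cite{FK} and of Peltola and Wu \cite{PW}. We state it only for the link pattern $\{1,2\},\dots,\{2n-1,2n\}$ and in the range of $\kappa$ that we use.

\begin{theorem}[\cite{FLPW}]\label{sle}
Let $p_1<\dots<p_{2n}$. For $\kappa>4$ put
\[
\mathcal F_\kappa=\Big(\frac{-2\cos(4\pi/\kappa)\,\Gamma(2-8/\kappa)}{\Gamma(1-4/\kappa)^2}\Big)^n\Delta(p)^{2/\kappa}\int_{\prod_j[p_{2j-1},p_{2j}]}\Delta(\xi)^{8/\kappa}\prod_{i,j}|\xi_j-p_i|^{-4/\kappa}\,d\xi .
\]
Then the analytic continuation of $\mathcal F_\kappa$ in $\kappa$ is positive for $\frac83<\kappa<4$.
\end{theorem}

\begin{lemma}\label{Zpos}
The function $Z_k(G)$ extends holomorphically to $\re k>0$, and $Z_k(G)\ge0$ for real $k>0$. Suppose that $k$ stays in a compact subset of $\re k>0$, that $\ell$ stays in a compact subset of $(0,\infty)$, and that the $Y_j$ stay in fixed disjoint compact intervals. Then
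\begin{equation}\label{Zbound}
|Z_k(G)|\le C\prod_j\delta_j^{\re k-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\langle\,\cdot\,\rangle_k$ denote integration over $[-1,1]^n$ against $B(\frac12,k-\frac12)^{-n}\prod(1-\eta_j^2)^{k-3/2}d\eta$. In one variable the odd moments vanish, and $\langle\eta^{2m}\rangle_k=(\frac12)_m/(k)_m$. Hence $\langle g\rangle_k=\langle g+\eta g'/2k\rangle_{k+1}$ for polynomials $g$, and then for all smooth $g$. Substituting $\xi_j=m_j+\sqrt{\delta_j}\,\eta_j$ in (\ref{Z}), we get
\[
Z_k(G)=\ell^{\,n(k-3/2)}\prod_j\delta_j^{k-1}\,\Big\langle\prod_j\Big(1+\frac{\eta_j\partial_{\eta_j}}{2k}\Big)\Big[\Delta(\xi)^{3-2k}\prod_{i\ne j}\big((\xi_j-m_i)^2-\delta_i\big)^{k-3/2}\Big]\Big\rangle_{k+1}.
\]
The function in square brackets is smooth on $[-1,1]^n$, and its derivatives are uniformly bounded under our hypotheses. This gives the continuation and (\ref{Zbound}).

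For $k>\frac12$ the positivity is clear. For $0<k<\frac12$ put $\kappa=8/(3-2k)\in(\frac83,4)$, and let the $p_i$ be the roots of $G$. We have $-2\cos(4\pi/\kappa)>0$ and
\[
\Gamma(1-4/\kappa)^2/\Gamma(2-8/\kappa)=B(k-\tfrac12,k-\tfrac12)=2^{2-2k}B(\tfrac12,k-\tfrac12).
\]
So $Z_k(G)$ is a positive multiple of $\mathcal F_\kappa$, and Theorem \ref{sle} applies. The case $k=\frac12$ follows by continuity.
\end{proof}

Let $U$ and $V$ be real polynomials of degree $N$ with positive leading coefficients. Suppose that their roots $a_1>\dots>a_N$ and $c_1>\dots>c_N$ are $2N$ distinct positive numbers, and that the intervals
\[
I_j=(a_{j+1},a_j)\cap(c_{j+1},c_j),\qquad 1\le j\le n,
\]
are not empty. The closures $\overline{I_j}$ are disjoint. The product $\Pi=UV$ is positive on $I_j$ and vanishes at its endpoints. Let $d\in\{1,2\}$ and $\gamma\in\R$ satisfy one of the following conditions:
\begin{itemize}
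\item[(A)] $d=2$, $\gamma=0$ and $U(0)=V(0)$;
\item[(D)] $d=1$, both $U$ and $V$ are monic, and $(U(0)+V(0)-\gamma)^2=4U(0)V(0)$.
\end{itemize}
For $\xi\in I_1\times\dots\times I_n$ put $\psi(\zeta)=\prod(\zeta-\xi_j)$, and define the positive numbers
\[
\alpha_j=-\frac{U(\xi_j)}{\xi_j^d\psi'(\xi_j)},\qquad\alpha_j'=-\frac{V(\xi_j)}{\xi_j^d\psi'(\xi_j)} .
\]

\begin{prop}\label{main}
For every $k>0$ there is a finite positive measure $m_{U,V,\gamma}$ on $\R$, with compact support, such that for $t>0$ the integral
\begin{equation}\label{Psi}
\Psi(t)=\int_{I_1\times\dots\times I_n}\Delta(\xi)^{2-2k}e^{t\gamma/\psi(0)}\prod_j\xi_j^{d(\frac12-k)}\Pi(\xi_j)^{k-1}e^{-t(\alpha_j+\alpha'_j)}{}_0F_1(k;t^2\alpha_j\alpha_j')\,d\xi
\end{equation}
is equal to $\int e^{-th}\,dm_{U,V,\gamma}(h)$.
\end{prop}

\begin{proof}
Let $H$ run over the real polynomials of degree less than $n$. Let $h$ be the coefficient of $\zeta^{n-1}$ in $H$, and let $dH$ be Lebesgue measure on the coefficients. Put
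\[
u_H=\tfrac12\big(U+V-\gamma+\zeta^dH\big),\qquad G_H=\frac{u_H^2-\Pi}{\zeta^d}.
\]
In case (A), $u_H^2-\Pi\equiv\frac14(U-V)^2\equiv0$ modulo $\zeta^2$, and $u_H^2-\Pi$ has degree at most $2N$. In case (D), it vanishes at $0$ and has degree at most $2N-1$. So in both cases $G_H$ is a polynomial of degree at most $2n$.

Let $\mathcal U$ be the open set of those $H$ for which $G_H$ takes a negative value in each $I_j$. For such $H$ we have $u_H^2<\Pi$ at one point of each $I_j$, so $\mathcal U$ is bounded, by interpolation. Since $G_H\ge0$ at the endpoints of $I_j$, it has two distinct roots in each $\overline{I_j}$. These are all its roots. Hence $G_H$ has the form (\ref{G}) with $Y_j\subset\overline{I_j}$. At a fixed point $\zeta_0$ strictly between $a_1$ and $c_1$ we have $G_H(\zeta_0)\ge-\Pi(\zeta_0)/\zeta_0^d>0$. Therefore $\ell$ is bounded away from zero on $\mathcal U$. We shall prove that
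\begin{equation}\label{key}
\Psi(t)=2^{-n}\int_{\mathcal U}e^{-th}Z_k(G_H)\,dH .
\end{equation}
By Lemma \ref{Zpos}, this implies the proposition.

First let $k>\frac12$. In (\ref{Psi}) we insert Poisson's integral
\[
\prod_j{}_0F_1(k;t^2\alpha_j\alpha_j')=\Big\langle\exp\Big(2t\sum_j\sqrt{\alpha_j\alpha_j'}\;\eta_j\Big)\Big\rangle_k .
\]
For fixed $\xi$ we change variables from $\eta$ to $H$ by
\[
\sqrt{\alpha_j\alpha_j'}\;\eta_j=-\frac{u_H(\xi_j)}{\xi_j^d\psi'(\xi_j)}.
\]
This is an affine bijection, and
\[
1-\eta_j^2=-\frac{\xi_j^dG_H(\xi_j)}{\Pi(\xi_j)},\qquad d\eta=2^{-n}\Delta(\xi)\prod_j\frac{\xi_j^d}{\sqrt{\Pi(\xi_j)}}\;dH .
\]
Lagrange interpolation gives $\sum H(\xi_j)/\psi'(\xi_j)=h$ and $\sum1/(\xi_j\psi'(\xi_j))=-1/\psi(0)$. So in both cases
\[
\sum_j\Big(\alpha_j+\alpha_j'-2\sqrt{\alpha_j\alpha_j'}\,\eta_j\Big)=\sum_j\frac{\xi_j^dH(\xi_j)-\gamma}{\xi_j^d\psi'(\xi_j)}=h+\frac\gamma{\psi(0)} .
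\]
All powers of $\xi_j$ and $\Pi(\xi_j)$ cancel, and we obtain
\[
\Psi(t)=\frac{2^{-n}}{B(\frac12,k-\frac12)^n}\iint_{\xi_j\in I_j,\ G_H(\xi_j)<0}e^{-th}\,\Delta(\xi)^{3-2k}\prod_j\big(-G_H(\xi_j)\big)^{k-3/2}\,dH\,d\xi .
\]
Integrating first over $\xi$ gives (\ref{key}).

The left side of (\ref{key}) is holomorphic for $\re k>0$, because the $\overline{I_j}$ are disjoint and $\Pi$ has simple roots. It remains to prove the same for the right side. By (\ref{Zbound}), it is enough to show that
\begin{equation}\label{finite}
\int_{\mathcal U}\prod_j\delta_j^{\,\epsilon-1}\,dH<\infty\qquad\text{for every }\epsilon>0 .
\end{equation}
Let $H_0\in\overline{\mathcal U}$. Then $G_{H_0}$ has the form (\ref{G}) with $\ell>0$ and $\delta_j\ge0$, and its quadratic factors are pairwise coprime. So $\ell$, $m_j$ and $\delta_j$ extend to analytic functions of $H$ in a full neighborhood of $H_0$. Suppose that $\delta_j(H_0)=0$, and put $\zeta_j=m_j(H_0)$. Differentiating $G_H(\zeta_j)$ with respect to $H$ at $H_0$, in a direction $\dot H$, gives
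\[
u_{H_0}(\zeta_j)\,\dot H(\zeta_j)=-\ell\prod_{i\ne j}\big((\zeta_j-m_i)^2-\delta_i\big)\;\dot\delta_j .
\]
Here $u_{H_0}(\zeta_j)\ne0$, since otherwise $\Pi=u_{H_0}^2-\zeta^dG_{H_0}$ would have a multiple root at $\zeta_j$. Thus the differential of $\delta_j$ is a nonzero multiple of evaluation at $\zeta_j$. Evaluations at $n$ or fewer distinct points are linearly independent. So the $\delta_j$ that vanish at $H_0$ belong to a system of local coordinates, and the integrand of (\ref{finite}) is integrable near $H_0$. Since $\overline{\mathcal U}$ is compact, (\ref{finite}) follows. Hence (\ref{key}) holds for all $k>0$.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmD}}\label{sec4}

We use Haviland's theorem \cite{Ha}: if a linear functional on real polynomials is nonnegative on every polynomial that is nonnegative on a closed set $\mathcal K\subset\R^N$, then it is integration against a positive measure on $\mathcal K$. We apply it in the coordinates given by basic invariants. The map to these coordinates is proper, so it sends closed sets to closed sets. Below, $C$ denotes a positive constant that does not depend on $t$ or $f$.

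\begin{proof}[Proof of Theorem \ref{thmA}]
Fix $a_1>\dots>a_N>0$ and $\tau>0$, and put $U=\tau^2\chi_a$. In the definition of $K^A_t$, the polynomial $V=\chi_c$ is monic, $V(0)=U(0)$, and
\[
r_j'=-\frac{V(\xi_j)}{\xi_j^2\psi'(\xi_j)}.
\]
Let $dV$ be Lebesgue measure on the remaining $n$ coefficients of $V$. Since $\prod|\psi'(\xi_j)|=\Delta(\xi)^2$, we have $dr'=\Delta(\xi)^{-1}\prod\xi_j^{-1}\,dV$. Substituting (\ref{DA}) and the formula for $q_t$, we get
\begin{equation}\label{KA}
K^A_tf(a)=C\,t^{nk}\int f(c)\,\Psi(t)\,dV ,
\end{equation}
where $\Psi$ is the integral (\ref{Psi}) in case (A), with $\alpha_j=\tau^2r_j$ and $\alpha_j'=r_j'$. The integral is over the $V$ that satisfy the hypotheses of Proposition \ref{main}; we have discarded the null set where $V$ and $U$ have a common root.

Let $f\ge0$ on $\R_{\ge0}^N$. Then $m_f=\int f(c)\,m_{U,V,0}\,dV$ is a positive measure; measurability in $V$ is clear from (\ref{key}). By (\ref{KA}), Propositions \ref{avgA} and \ref{main}, and Tonelli's theorem,
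\[
\int_0^\infty e^{-tR}R^{nk-1}\,T^A_{a,b(R)}(f)\,dR=C\int e^{-th}\,dm_f(h)\qquad(t>0).
\]
By uniqueness of Laplace transforms and continuity in $R$, we get $T^A_{a,b(R)}(f)\ge0$ for all $R\ge0$. By continuity this also holds when some of the $a_i$ coincide.

By (\ref{bR}), every $b=e^y$ allowed in the theorem is a positive multiple of $b(R)$ for some $\tau$ and $R$. The Jack polynomials are homogeneous, so $T^A_{a,b}(f)\ge0$ for such $b$. Haviland's theorem gives a probability measure $\mu$ on $\{c_1\ge\dots\ge c_N\ge0\}$ such that
\begin{equation}\label{prodP}
\frac{P_\lambda(a)P_\lambda(b)}{P_\lambda(\mathbf 1)}=\int P_\lambda(c)\,d\mu(c)\qquad\text{for all partitions }\lambda .
\end{equation}

We next bound the support. The polynomial $P_{(m)}$ has nonnegative coefficients, and $P_{(m)}(\mathbf 1)=(Nk)_m/(k)_m$ grows polynomially in $m$. So (\ref{prodP}) gives $\int c_1^m\,d\mu\le(a_1b_1)^mP_{(m)}(\mathbf 1)$, and hence $c_1\le a_1b_1$ almost surely. Taking $\lambda=(m^N)$ shows that $\prod c_i=\prod a_ib_i$ almost surely. Write $a=e^x$ and $c=e^z$. Then the law $\mu'_{x,y}$ of $z$ is supported in
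\begin{equation}\label{supp}
\|z\|_\infty\le2N\big(\|x\|_\infty+\|y\|_\infty\big).
\end{equation}

The difference of the two sides of (\ref{prodF}) is an entire function of $\nu$. By Opdam's estimate $|F_\nu(z)|\le\sqrt{N!}\,\max_{w\in S_N}e^{\re\langle w\nu,z\rangle}$ \cite{O}, it is $O(e^{C\|\re\nu\|})$. By (\ref{jack}) and (\ref{prodP}), it vanishes at $\nu=\lambda+\rho$ whenever $\lambda_1-\lambda_2,\dots,\lambda_{N-1}-\lambda_N,\lambda_N$ are nonnegative integers. Carlson's theorem, applied in each of these variables, proves (\ref{prodF}).

Finally, $F_{\nu/\epsilon}(\epsilon z)\to J(z,\nu)$ locally uniformly as $\epsilon\to0$ \cite{dJ}. By (\ref{supp}), the images of the measures $\mu'_{\epsilon x,\epsilon y}$ under $z\mapsto z/\epsilon$ are supported in one compact set. Any weak limit point of them satisfies (\ref{prodJ}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $x_1>\dots>x_N>0$. In the definition of $K_t^D$, put
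\[
U=\chi_a,\quad V=\prod_i(\zeta-z_i^2),\quad p=\prod_ix_i,\quad p'=\prod_iz_i,\quad\gamma=(-1)^N(p'-p)^2 .
\]
Then condition (D) holds, $\alpha_j=w_j$, $\alpha_j'=w_j'$, and $\gamma/\psi(0)=-(\sigma'-\sigma)^2$. With $dV$ as before, we have $dw'\,d\sigma'=\Delta(\xi)^{-1}\prod\xi_j^{-1/2}\,dV\,dp'$. Therefore
\[
K^D_tf(x)=C\,t^{nk+1/2}\iint f(z)\,\Psi(t)\,dV\,dp',
\]
where $\Psi$ is the integral (\ref{Psi}) in case (D). As above, Propositions \ref{avgD} and \ref{main} show that $T^D_{x,y(R)}(f)\ge0$ for every invariant polynomial $f\ge0$. This extends to all $x\in\R^N$ by continuity, by $W$-invariance, and by the automorphism $x_N\mapsto-x_N$ of $D_N$, which fixes $y(R)$. Every $y$ in the theorem is $W$-conjugate to some $y(R)$. So $T^D_{x,y}$ is integration against a probability measure $\mu_{x,y}$.

Let $J_m(x,\nu)$ be the part of $J(x,\nu)$ of degree $m$ in $x$. It satisfies $|J_m(x,y)|\le|x|^m|y|^m/m!$ \cite{DX}. The formula for the Dunkl translate of a Gaussian \cite{R1} gives the identity of power series
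\[
\sum_{m\ge0}\frac{\epsilon^m}{m!}\int|z|^{2m}\,d\mu_{x,y}(z)=e^{\epsilon(|x|^2+|y|^2)}J(2\epsilon x,y).
\]
Comparing coefficients, we get $\int|z|^{2m}d\mu_{x,y}\le(|x|+|y|)^{2m}$. Hence $\mu_{x,y}$ is supported in $|z|\le|x|+|y|$. Since $g(\mathcal D)J(\cdot,\nu)=g(\nu)J(\cdot,\nu)$ for invariant polynomials $g$, we have
\[
\int J_m(z,\nu)\,d\mu_{x,y}(z)=T^D_{x,y}\big(J_m(\cdot,\nu)\big)=\sum_{i+j=m}J_i(x,\nu)J_j(y,\nu).
\]
Summing over $m$ gives (\ref{prodJ}).
\end{proof}

We end with the cases of small rank. For $N=2$ we have $Z_k(G)=\ell^{\,k-3/2}\delta_1^{\,k-1}$. This is a power of the discriminant of $G$, times a power of $\ell$, and it plays the role of the weight $\sin^{2k-1}\phi\,d\phi$ in (\ref{geg}). For $N=3$, Theorem \ref{thmA} gives (\ref{prodJ}), (\ref{prodF}) and (\ref{prodP}) for all pairs of arguments and all $k>0$. Under the isomorphism $D_3\cong A_3$, the vector $(1,0,0)$ corresponds to $\frac12(1,1,-1,-1)$. So for $A_3$ and every $k>0$, formula (\ref{prodJ}) holds for all $x$ when $y_2=y_3$, by Theorem \ref{thmA}, and also when $y_1=y_2$ and $y_3=y_4$, by Theorem \ref{thmD}.

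\begin{thebibliography}{FLPW}

\bibitem[An]{An} G. W. Anderson, \emph{A short proof of Selberg's generalized beta formula}, Forum Math. 3 (1991), 415--417.

\bibitem[dJ]{dJ} M. de Jeu, \emph{Paley--Wiener theorems for the Dunkl transform}, Trans. Amer. Math. Soc. 358 (2006), 4225--4250.

\bibitem[Di]{Di} A. L. Dixon, \emph{Generalization of Legendre's formula $KE'-(K-E)K'=\frac12\pi$}, Proc. London Math. Soc. (2) 3 (1905), 206--224.

\bibitem[DX]{DX} C. F. Dunkl and Y. Xu, \emph{Orthogonal Polynomials of Several Variables}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem[FLPW]{FLPW} Y. Feng, M. Liu, E. Peltola and H. Wu, \emph{Multiple SLEs for $\kappa\in(0,8)$: Coulomb gas integrals and pure partition functions}, arXiv:2406.06522.

\bibitem[FK]{FK} S. M. Flores and P. Kleban, \emph{A solution space for a system of null-state partial differential equations, Parts 1--4}, Comm. Math. Phys. 333 (2015).

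\bibitem[FR]{FR} P. J. Forrester and E. M. Rains, \emph{Interpretations of some parameter dependent generalizations of classical matrix ensembles}, Probab. Theory Related Fields 131 (2005), 1--61.

\bibitem[GM]{GM} V. Gorin and A. W. Marcus, \emph{Crystallization of random matrix orbits}, Int. Math. Res. Not. (2020), 883--913.

\bibitem[Ha]{Ha} E. K. Haviland, \emph{On the momentum problem for distribution functions in more than one dimension. II}, Amer. J. Math. 58 (1936), 164--168.

\bibitem[H]{H} G. J. Heckman, \emph{A remark on the Dunkl differential-difference operators}, in: Harmonic Analysis on Reductive Groups, Progr. Math. 101, Birkh\"auser, 1991, 181--191.

\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[O]{O} E. M. Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. 175 (1995), 75--121.

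\bibitem[PW]{PW} E. Peltola and H. Wu, \emph{Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF}, Comm. Math. Phys. 366 (2019), 469--536.

\bibitem[R1]{R1} M. R\"osler, \emph{Generalized Hermite polynomials and the heat equation for Dunkl operators}, Comm. Math. Phys. 192 (1998), 519--542.

\bibitem[R2]{R2} M. R\"osler, \emph{A positive radial product formula for the Dunkl kernel}, Trans. Amer. Math. Soc. 355 (2003), 2413--2438.

\bibitem[R3]{R3} M. R\"osler, \emph{Bessel convolutions on matrix cones}, Compos. Math. 143 (2007), 749--779.

\bibitem[S]{S} R. P. Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. 77 (1989), 76--115.

\end{thebibliography}

\end{document}
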